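\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Vector Novikov peakons and B-Toda lattices]{Clifford-valued Pfaffians, multipeakons of the vector Novikov equation and a finite vector Toda lattice of BKP type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vector Novikov equation is an integrable extension of the Novikov equation in which the wave takes values in a real quadratic space of dimension $d$. We solve its peakon ODEs for every $d$, every signature and arbitrary non-null amplitudes. First, we show that the formulas of the scalar theory remain valid when its Pfaffians are replaced by Pfaffians with values in a Clifford algebra. Next, we identify the peakon flow as a negative flow of a finite vector B-Toda lattice, whose tau functions are these Pfaffians. Finally, we continue every multipeakon through its collisions, prove that Euclidean multipeakons almost never collide when $d\ge2$, and characterize the spectral data of Lorentzian pure peakons by determinant inequalities. For $d=2$ the last result answers a question of Chang and Szmigielski.
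\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Few models of nonlinear waves can be solved exactly and still exhibit a loss of regularity. The best known is the Camassa--Holm (CH) equation \cite{CH}
\[
m_t+(um)_x+mu_x=0,\qquad m=u-u_{xx}.
\]
It reduces to a system of ODEs on the peakon ansatz
\begin{equation}\label{ansatz}
u=\sum_{k=1}^n m_k(t)e^{-|x-x_k(t)|}.
\end{equation}
Three facts about that system set the pattern for this paper.
\begin{enumerate}
\item It is solved by Hankel determinants \cite{BSS1}.
\item The solution formulas describe what happens when a peakon meets an antipeakon \cite{BSS1}.
\item It is a negative flow of the finite Toda lattice \cite{BSS2}; see also \cite{RB}.
\end{enumerate}

All three facts have counterparts for the Novikov equation $m_t+u^2m_x+3uu_xm=0$ \cite{HW,Nov}. Hone, Lundmark and Szmigielski \cite{HLS} solved its peakon ODEs for positive amplitudes. Kardell and Lundmark \cite{Kar} treated mixed signs, with complex and multiple eigenvalues and continuation past collisions. Global conservative solutions for general data are constructed in \cite{CCL}. Chang, Hu, Li and Zhao \cite{CHLZ} recognized the building blocks of \cite{HLS} as Pfaffians, and showed that the positive peakons are a negative flow of the finite Toda lattice of BKP type (B-Toda lattice). The Pfaffian structure was developed further in \cite{Chang,CHHL}.

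Now let $E$ be a real vector space of dimension $d$ with a nondegenerate symmetric bilinear form $x\cdot y$, and write $x^2=x\cdot x$. The \emph{vector Novikov equation} for an $E$-valued function $u$ is
\begin{equation}\label{VN}
m_t+u^2m_x+3(u\cdot u_x)m+(m\cdot u)u_x-(m\cdot u_x)u=0,\qquad m=u-u_{xx}.
\end{equation}
It is the symmetric reduction of the multi-component system of Li, Li and Chen \cite{LLC}. For $d=2$ it gives the elliptic and the hyperbolic two-component Novikov equations \cite{CS,Li}.

The strongest result on its multipeakons that we know is due to Chang and Szmigielski \cite{CS}. They treat the hyperbolic case $d=2$ with positive masses and solve the inverse problem by Hermite--Pad\'e approximation. They find that the spectral map is not onto the expected set. They describe its range for $n\le2$, give a sufficient condition for general $n$, and conjecture that the range is cut out by determinant inequalities. We know of no general $n$-peakon formula for the elliptic case or for $d\geq 3$. Clifford algebras have recently been used for vector versions of the CH equation \cite{HNS,KS}, which differ from \eqref{VN}. A non-commutative B-Toda lattice with quasi-Pfaffian solutions appears in \cite{GLY}.

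For $d=1$, Pfaffians arise because the relevant bimoment matrix is skew-symmetric up to a term of rank one. In general that term has rank $d$. The determinant is then the norm of an element of the Clifford algebra of $E$, whose components are Pfaffians. This observation leads to the following results.
\begin{enumerate}
\item \textbf{The peakon ODEs of \eqref{VN} are solved by Clifford-valued Pfaffians for every $d$, every signature and all non-null amplitudes, with no assumption on the spectrum (Theorem \ref{th:main}).}
\item \textbf{They are a negative flow of a finite vector B-Toda lattice (Theorems \ref{th:btoda} and \ref{th:flows}).}
\item \textbf{Every multipeakon extends to a global weak solution. For Euclidean $E$ all collisions are binary, and they almost never occur if $d\ge2$ (Theorems \ref{th:weak} and \ref{th:euclid}).}
\item \textbf{For Lorentzian $E$, the range of the spectral map on pure peakons is described by determinant inequalities for all $n$ and $d$ (Theorem \ref{th:range}).}
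\end{enumerate}
For $d=1$ and positive amplitudes, the first two items are the Pfaffian formulas and the B-Toda correspondence of \cite{CHLZ}.

Several of our tools are classical. Relation \eqref{node} below defines an operator colligation in the sense of Liv\v sic \cite{Liv}. Lemma \ref{lem:flow} is the QR factorization method \cite{DNT,Sym}, which was applied to CH peakons in \cite{LCLi}. The expansion in the appendix is a form of Wick's theorem and of Chevalley's construction of Clifford algebras \cite{Cai,Chev}.

Section \ref{sec:peakons} linearizes the peakon ODEs and derives the Pfaffian formulas. Section \ref{sec:toda} constructs the lattices. Section \ref{sec:global} treats collisions, scattering and the range of the spectral map, and Section \ref{sec:con} lists some open points.

\section{Vector Novikov peakons}\label{sec:peakons}

Products of vectors are taken in the Clifford algebra $Cl(E)$, where $xy+yx=2x\cdot y$. Thus $x^{-1}=x/x^2$ when $x^2\ne0$, and $xyx=2(x\cdot y)x-x^2y$. A tilde denotes reversion, the anti-automorphism that fixes vectors.

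For smooth $u$, equation \eqref{VN} is the same as
\begin{equation}\label{weak}
(1-\partial_x^2)(u_t+u^2u_x)+\partial_x\Big(u^2u+(u\cdot u_x)u_x+\tfrac12u_x^2u\Big)+\tfrac12u_x^2u_x=0 .
\end{equation}
We call $u$ a \emph{weak solution} if it is continuous, $u_x\in L^2_{\rm loc}$, $u_x^2u_x\in L^1_{\rm loc}$, and \eqref{weak} holds in distributions on the $(x,t)$-plane.

The ansatz \eqref{ansatz}, with $m_k\in E$, satisfies \eqref{weak} between the peaks. Let $J$ denote the jump at $x_k$. The singular terms there cancel when $\dot x_k=u^2$ and $\frac{d}{dt}J(u_x)=J\big(\frac12u_x^2u-(u\cdot u_x)u_x\big)$. Since $J(u_x)=-2m_k$, these conditions are the \emph{peakon ODEs}
\begin{equation}\label{ode}
\dot x_k=u^2,\qquad \dot m_k=-\tfrac12\big(m_k\,u\,\langle u_x\rangle+\langle u_x\rangle\,u\,m_k\big).
\end{equation}
Here $u$ and the mean $\langle u_x\rangle$ of the one-sided derivatives are evaluated at $x_k$.

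A \emph{configuration} is a choice of $x_1<\dots<x_n$ and $m_k\in E$ with $m_k^2\neq0$. For Euclidean $E$ this only asks that $m_k\ne0$. We write $k'=n+1-k$.

\subsection{Review of the scalar case}
For $I\subset\{1,\dots,n\}$, let $\zeta_I$ and $b_I$ be the products of the $\zeta_i$ and the $b_i$ over $I$. Let $\Delta_I$ and $\Gamma_I$ be the products of $\zeta_j-\zeta_i$ and $\zeta_j+\zeta_i$ over $i<j$ in $I$.

\begin{theorem}[Hone, Lundmark and Szmigielski \cite{HLS}]\label{th:HLS}
For $d=1$, the solutions of \eqref{ode} with positive amplitudes are
\[
x_{k'}=\frac12\log\frac{Z_k}{W_{k-1}},\qquad m_{k'}=\frac{\sqrt{Z_kW_{k-1}}}{U_kU_{k-1}},
\]
where $W_k=V_kU_k-V_{k-1}U_{k+1}$ and $Z_k=T_kU_k-T_{k+1}U_{k-1}$. Here $T_k,U_k,V_k$ are the sums $\sum_{|I|=k}\zeta_I^{\,l}b_I\Delta_I^2/\Gamma_I$ for $l=-1,0,1$, with $0<\zeta_1<\dots<\zeta_n$ and $b_j(t)=b_j(0)e^{t/\zeta_j}>0$.
\end{theorem}

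It is shown in \cite{CHLZ} that $T_k,U_k,V_k$ are Pfaffians. Our proofs use neither result.

\subsection{Linearization of the peakon ODEs}
For a configuration put
\[
h_k=e^{2x_{k'}},\qquad \ell_k=h_k-h_{k+1},\qquad \delta_k=m_{k'}e^{-x_{k'}},\qquad s_k=\delta_1+\dots+\delta_k,
\]
with $h_{n+1}=0$ and $s_0=0$. Then
\begin{equation}\label{uv}
u(x)=e^{-x}v(e^{2x}),\qquad v(h)=\sum_j\delta_j\min(h,h_j).
\end{equation}
The function $v$ has slope $s_k$ on $(h_{k+1},h_k)$, and $v_k:=v(h_k)=\sum_{j\ge k}\ell_js_j$. At $x=x_{k'}$ we have $u=e^{-x}v_k$ and $\langle u_x\rangle=-u+e^x(s_k+s_{k-1})$. Substitution shows that \eqref{ode} is equivalent to
\begin{equation}\label{ode2}
\dot h_k=2v_k^2,\qquad \dot\delta_k=s_{k-1}v_ks_{k-1}-s_kv_ks_k .
\end{equation}

We enlarge the phase space so that it contains the collisions.

\begin{define}\label{def:state}
A \emph{state} is a sequence $\xi_k=(a_k,\beta_k,c_k)\in\R\times E\times\R$, $1\le k\le n$, such that $a_kc_k=\beta_k^2$ and
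\[
\nu_k:=a_kc_{k+1}+a_{k+1}c_k-2\beta_k\cdot\beta_{k+1}\neq0,\qquad 0\le k\le n.
\]
Here $\xi_0=(1,0,0)$ and $\xi_{n+1}=(0,0,1)$. The state is \emph{regular} if no $a_k$, $1\le k\le n$, vanishes.
\end{define}

A configuration gives the regular state $\xi_k=\sqrt{\ell_k}\,(1,s_k,s_k^2)$. Conversely, a regular state gives a configuration through $\ell_k=a_k^2$ and $s_k=\beta_k/a_k$, and the signs of the $\xi_k$ play no role. Both statements follow from
\begin{equation}\label{nu}
\nu_{k-1}=a_{k-1}a_k\delta_k^2\quad(1\le k\le n),\qquad \nu_n=a_n .
\end{equation}
For an arbitrary state we put $\ell_k=a_k^2$, $h_k=\sum_{j\ge k}a_j^2>0$ and $v_k=\sum_{j\ge k}a_j\beta_j$.

Regular states are dense. Indeed, suppose $a_k=0$. If $c_k=0$, perturb $a_k$ alone. Otherwise perturb $\beta_k$ to a non-null vector and set $a_k=\beta_k^2/c_k$.

\begin{define}
A \emph{realization} $(D,\beta,a)$ consists of an invertible operator $D$ on an $n$-dimensional Euclidean space $\cK$, a linear map $\beta:\cK\to E$ and a cyclic vector $a$ of $D$, such that
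\begin{equation}\label{node}
\langle Dg,g'\rangle+\langle g,Dg'\rangle=2\,\beta g\cdot\beta g',\qquad g,g'\in\cK .
\end{equation}
We write $L=D^{-1}$, $y_i=L^{i+1}a$ and $F_k=\operatorname{span}(y_0,\dots,y_{k-1})$.
\end{define}

Given a state, let $e_1,\dots,e_n$ be an orthonormal basis of $\R^n$. Put $a=\sum a_ke_k$, $c=\sum c_ke_k$, $\beta e_k=\beta_k$ and
\begin{equation}\label{D}
D_{ij}=\langle e_i,De_j\rangle=\begin{cases}a_ic_j,&i\ge j,\\ 2\beta_i\cdot\beta_j-a_jc_i,&i<j.\end{cases}
\end{equation}

\begin{lemma}\label{lem:real}
These data form a realization with $F_k=\operatorname{span}(e_1,\dots,e_k)$, and
\begin{equation}\label{hess}
y_0=e_1/\nu_0,\qquad Le_k\equiv-e_{k+1}/\nu_k \pmod{F_k},\quad k<n.
\end{equation}
Conversely, every realization has this form in any orthonormal basis adapted to the flag $(F_k)$. Hence realizations up to isometry correspond bijectively to states up to the signs of the $\xi_k$.
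\end{lemma}

\begin{proof}
Relation \eqref{node} is immediate. The matrix $M=D-ac^T$ is strictly upper triangular, with $M_{k,k+1}=-\nu_k$. Its adjugate vanishes except for the entry $\nu_1\cdots\nu_{n-1}$ in position $(1,n)$. Therefore
\begin{equation}\label{det}
\det D=c^T(\operatorname{adj}M)\,a=\nu_0\nu_1\cdots\nu_n\neq0 .
\end{equation}
Moreover $De_1=\nu_0a$, and $De_{k+1}\equiv c_{k+1}a-\nu_ke_k$ modulo $e_1,\dots,e_{k-1}$. Applying $L$ and using induction on $k$, we obtain the description of $F_k$ and \eqref{hess}. In particular $a$ is cyclic.

For the converse, $y_0,\dots,y_{n-1}$ is a basis. Define $c$ by $\langle c,y_0\rangle=1$ and $\langle c,y_j\rangle=0$ for $0<j<n$. Then $D-ac^T$ sends $y_0$ to $0$ and $y_j$ to $y_{j-1}$, so it is strictly upper triangular in an adapted basis. This gives \eqref{D} for $i\ge j$. Relation \eqref{node} gives the other entries and $a_kc_k=\beta_k^2$. The formula in \eqref{det} shows that $\nu_k\ne0$. Finally, $c$ is determined by $D^Te_n=a_nc$.
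\end{proof}

Both flows of this paper fix $D$ and $\beta$ and move only the vector $a$.

\begin{lemma}\label{lem:flow}
Let $\Phi$ be $D$ or $L$. Then $(D,\beta,e^{t\Phi}a)$ is a realization for every real $t$, and its state can be chosen analytic in $t$. In the adapted basis at time $t$, let $\Omega$ be the skew-symmetric matrix that agrees with $\Phi$ below the diagonal. The components in this basis satisfy
\[
\dot a=(\Phi-\Omega)a,\qquad \dot c=-(\Phi-\Omega)^Tc,\qquad \dot\beta_j=\sum_i\Omega_{ij}\beta_i .
\]
\end{lemma}

\begin{proof}
Since $e^{t\Phi}$ commutes with $D$, the vector $e^{t\Phi}a$ is cyclic. Also $F_k(t)=e^{t\Phi}F_k(0)$ and $c(t)=e^{-t\Phi^T}c(0)$. The Gram--Schmidt process applied to the vectors $e^{t\Phi}e_k$ gives an analytic adapted basis $e_k(t)$. Differentiating $e^{-t\Phi}e_j(t)\in F_j(0)$ gives $\dot e_j-\Phi e_j\in F_j(t)$. Orthonormality then forces $\dot e_j=\sum_i\Omega_{ij}e_i$. Now differentiate $\langle a(t),e_j(t)\rangle$, $\langle c(t),e_j(t)\rangle$ and $\beta e_j(t)$.
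\end{proof}

\begin{theorem}\label{th:lin}
The state of $(D,\beta,e^{tD}a)$ satisfies the polynomial system
\begin{equation}\label{poly}
\begin{gathered}
\dot a_k=\beta_k\cdot(v_k+v_{k+1}),\qquad \dot\beta_k=c_kv_{k+1}-a_k\sum_{j<k}c_j\beta_j,\\
\dot c_k=-\beta_k^2c_k-2\beta_k\cdot\sum_{j<k}c_j\beta_j .
\end{gathered}
\end{equation}
Wherever it is regular, its configuration solves \eqref{ode}. If it is regular at one time, it is regular outside a discrete set of times.
\end{theorem}

\begin{proof}
For $\Phi=D$ we have $\Omega_{ij}=a_ic_j$ when $i>j$. The matrix $D-\Omega$ is upper triangular, with diagonal $\beta_k^2$ and entries $2\beta_i\cdot\beta_j$ above it. So Lemma \ref{lem:flow} gives \eqref{poly}.

Since $a_k\beta_k=v_k-v_{k+1}$, the first equation says $\dot\ell_k=2(v_k^2-v_{k+1}^2)$. Hence $\dot h_k=2v_k^2$. For a regular state, $s_k=\beta_k/a_k$ satisfies
\begin{align*}
\dot s_k&=s_k^2v_{k+1}-\big(s_k\cdot(v_k+v_{k+1})\big)s_k-\sum_{j<k}\ell_js_j^3\\
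&=-s_kv_{k+1}s_k-\sum_{j\le k}\ell_js_j^3\;=\;-s_kv_ks_k-\sum_{j<k}\ell_js_j^3 .
\end{align*}
Subtracting the second expression with index $k-1$ from the third with index $k$ gives \eqref{ode2}. The last assertion holds because the $a_k$ are analytic.
\end{proof}

\subsection{Expressions in terms of Pfaffians}
For a realization, introduce the skew-symmetric form
\[
(g,g')=\tfrac12\big(\langle Dg,g'\rangle-\langle g,Dg'\rangle\big).
\]
Appendix \ref{app} defines the Clifford-valued Pfaffian $[g_1,\dots,g_k]\in Cl(E)$ built from this form and the vectors $\beta g_i$. For example, $[g]=\beta g$ and $[g,g']=(g,g')+\beta g\wedge\beta g'$. It is multilinear and alternating, and its components are ordinary Pfaffians. The only other property we need is
\begin{equation}\label{wick}
(\beta g)\,[g_1,\dots,g_k]=[g,g_1,\dots,g_k]+\sum_{p=1}^k(-1)^{p-1}\langle g,Dg_p\rangle\,[g_1,\dots,\widehat{g_p},\dots,g_k].
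\end{equation}
Define
\begin{gather}
T_k=[y_{-1},\dots,y_{k-2}],\qquad U_k=[y_0,\dots,y_{k-1}],\qquad V_k=[y_1,\dots,y_k],\label{TUV}\\
W_k=V_k\tilde U_k-V_{k-1}\tilde U_{k+1},\qquad Z_k=T_k\tilde U_k-T_{k+1}\tilde U_{k-1},\qquad N_k=U_k\tilde U_k .\label{WZ}
\end{gather}
Pfaffians with no argument equal $1$, and those with negative index equal $0$. Those with more than $n$ arguments vanish by linear dependence.

\begin{lemma}\label{lem:pf}
Let $G_k>0$ be the Gram determinant of $y_0,\dots,y_{k-1}$, with $G_0=1$, and let $1\le k\le n$.
\begin{enumerate}
\item For a regular state put $\pi_k=\prod_{j\le k}\ell_j\delta_j^2$ and $r_k=\delta_k^{-1}/\pi_{k-1}\in E$. Then
\[
U_k=r_kU_{k-1},\qquad U_k\tilde U_{k-1}=G_{k-1}\delta_k^{-1}.
\]
\item For every state, $U_k\tilde U_{k-1}$ is a vector, and
\[
W_{k-1}=G_{k-1},\qquad Z_k=h_kG_{k-1},\qquad N_k=G_k\,\nu_0\cdots\nu_{k-1}\,a_k .
\]
\end{enumerate}
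\end{lemma}

\begin{proof}
By density we may assume that the state is regular. By \eqref{hess} and \eqref{nu},
\[
y_{k-1}\equiv(-1)^{k-1}\rho_ke_k\pmod{F_{k-1}},\qquad \rho_k=\frac1{\nu_0\cdots\nu_{k-1}}=\frac{a_k}{\pi_k}.
\]
In particular $G_k=\rho_1^2\cdots\rho_k^2$.

Put $g=\rho_k\big(e_k-(a_k/a_{k-1})e_{k-1}\big)$, with $e_0=0$. By alternation, $U_k=[g,y_0,\dots,y_{k-2}]$. By \eqref{D}, $\langle g,De_p\rangle=0$ for $p<k$. So \eqref{wick} gives $U_k=(\beta g)U_{k-1}$, where $\beta g=\rho_ka_k\delta_k=r_k$. Since $r_k^2=\rho_k^2\ell_k\delta_k^2$, we obtain
\[
N_k=r_1^2\cdots r_k^2=G_k\pi_k,\qquad U_k\tilde U_{k-1}=r_kN_{k-1}=G_{k-1}\delta_k^{-1}.
\]
Reversion shows that $U_{k-1}\tilde U_k$ is the same vector.

Next apply \eqref{wick} to $U_k$, first with $g=e_k$ and then with $g=\sum_{j>k}a_je_j$. In both cases $\langle g,Dy_p\rangle=\langle g,y_{p-1}\rangle$ vanishes for $0<p<k$. The first vector lies in $F_k$, and the second is congruent to $a=y_{-1}$ modulo $F_k$. Hence
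\[
\beta_kU_k=a_kV_{k-1},\qquad v_{k+1}U_k=T_{k+1}+h_{k+1}V_{k-1}.
\]
That is, $V_{k-1}=s_kU_k$ and $T_{k+1}=\theta_kU_k$, where $\theta_k=v_{k+1}-h_{k+1}s_k$. These two formulas also hold for $k=0$. Since $\theta_{k-1}-\theta_k=h_k\delta_k$, we conclude that
\begin{align*}
W_{k-1}&=s_kU_k\tilde U_{k-1}-s_{k-1}U_{k-1}\tilde U_k=\delta_k\,G_{k-1}\delta_k^{-1}=G_{k-1},\\
Z_k&=\theta_{k-1}U_{k-1}\tilde U_k-\theta_kU_k\tilde U_{k-1}=h_k\delta_k\,G_{k-1}\delta_k^{-1}=h_kG_{k-1}.\qedhere
\end{align*}
\end{proof}

We can now state the main result.

\begin{theorem}\label{th:main}
Let $E$ have any dimension and signature. Take any configuration as initial data, and let $(D,\beta,a)$ be its realization \eqref{D}. Define \eqref{TUV} and \eqref{WZ} with $y_i(t)=D^{-i-1}e^{tD}a$. Then $W_{k-1}$ and $Z_k$, $1\le k\le n$, are positive scalars for all real $t$, and the solution of \eqref{ode} is
\begin{equation}\label{sol}
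x_{k'}=\frac12\log\frac{Z_k}{W_{k-1}},\qquad m_{k'}=\sqrt{Z_kW_{k-1}}\;\big(U_k\tilde U_{k-1}\big)^{-1}.
\end{equation}
These formulas solve \eqref{ode} at all times outside the discrete set of zeros of $N_1\cdots N_n$. The scalar $N_n$ never vanishes. For $k<n$, $N_k$ vanishes exactly when the peaks $x_{k'-1}$ and $x_{k'}$ meet.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:pf}, $N_k=0$ if and only if $a_k=0$. At regular times the same lemma turns \eqref{sol} into $e^{2x_{k'}}=h_k$ and $m_{k'}=\sqrt{h_k}\,\delta_k$. This is the configuration of the state, and Theorem \ref{th:lin} applies.
\end{proof}

\subsection{Spectral data}
Theorem \ref{th:main} allows multiple eigenvalues and eigenvalues with $\zeta_i+\zeta_j=0$. If neither occurs, it can be written in terms of spectral data. We extend all bilinear and multilinear maps to the complexifications.

\begin{coro}\label{cor:spec}
Suppose that $L$ has simple eigenvalues $\zeta_1,\dots,\zeta_n$, with $\zeta_i+\zeta_j\ne0$ for all $i,j$. Write $y_0=\sum z_j$ with $Lz_j=\zeta_jz_j$, and put $b_j=\beta z_j$. Then $b_j(t)=b_j(0)e^{t/\zeta_j}$, and
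\begin{equation}\label{sum}
T_k,\ U_k,\ V_k=\sum_{|I|=k}\zeta_I^{\,l}\,\Delta_I\,P_I\qquad\text{for } l=-1,0,1 .
\end{equation}
Here $P_I=[z_{i_1},\dots,z_{i_k}]$, $i_1<\dots<i_k$, is the Clifford-valued Pfaffian with vectors $b_i$ and entries
\[
(z_i,z_j)=\frac{\zeta_j-\zeta_i}{\zeta_j+\zeta_i}\,b_i\cdot b_j .
\]
Conversely, let $(\zeta_j,b_j)$ be a family, closed under complex conjugation, whose $\zeta_j$ satisfy these assumptions. It comes from a realization if and only if
\begin{equation}\label{pick}
\Big(\frac{b_i\cdot\bar b_j}{\zeta_i+\bar\zeta_j}\Big)_{i,j=1}^n\quad\text{is positive definite},
\end{equation}
and the realization is then unique up to isometry.
\end{coro}

\begin{proof}
On eigenvectors, \eqref{node} reads
\begin{equation}\label{gram}
\langle z_i,z_j\rangle=\frac{2\zeta_i\zeta_j}{\zeta_i+\zeta_j}\,b_i\cdot b_j ,
\end{equation}
which gives the entries. Formula \eqref{sum} follows from $y_i=\sum_j\zeta_j^iz_j$, multilinearity and the Vandermonde determinant. For the converse, take $z_j$ as a basis, with conjugation acting as it does on the data. Put $Dz_j=z_j/\zeta_j$, $\beta z_j=b_j$ and $a=\sum z_j/\zeta_j$. The scalar product must be \eqref{gram}. It is positive definite on real vectors exactly when \eqref{pick} holds.
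\end{proof}

For $d=1$, Schur's Pfaffian identity gives $P_I=b_I\Delta_I/\Gamma_I$, and we recover the formulas of Theorem \ref{th:HLS}. For Euclidean $E$, condition \eqref{pick} holds whenever $\operatorname{Re}\zeta_j>0$ and $b_j\ne0$. Indeed, the matrix is then the Gram matrix of the functions $b_je^{-\zeta_js}$ on $s>0$.

\begin{remark}\label{rem:weyl}
The $\zeta_j$ and $b_j$ are the poles and residues of the usual Weyl function. The spatial Lax operator leads to coefficients $A$ and $B$ that are constant between the peaks; see \cite[(4.4)]{HLS} and \cite[Section 3]{CS}. Number the intervals from the right by $0,\dots,n$. Then $A_n=1$, $B_n=0$, and the recursion is
\[
B_{k-1}-B_k=\delta_k\sum_{j\ge k}\ell_jA_j,\qquad A_{k-1}-A_k=-\lambda\,\delta_k\cdot(B_{k-1}+B_k).
\]
Summation gives
\[
B_k=\sum_{j>k}\ell_jA_j(s_j-s_k),\qquad A_i-A_0=\lambda\sum_j\ell_jA_j\big(s_j^2-(s_j-s_{\min(i,j)})^2\big).
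\]
For $\phi=\sum a_jA_je_j$ this says that $B_0=\beta\phi$ and $(1-\lambda D)\phi=A_0a$. Hence
\[
-\frac{B_0}{A_0}=\sum_j \frac{b_j}{\lambda-\zeta_j}.
\]
The bilinear form in \cite{CS} is twice ours, which only rescales $\lambda$.
\end{remark}

\section{Vector Novikov peakons and finite vector B-Toda lattices}\label{sec:toda}

The peakon flow is $\dot y_i=y_{i-1}$. Following \cite{BSS2,CHLZ}, we reverse the direction of the shift. In this section $a(t)=e^{tL}a$, so that $\dot y_i=y_{i+1}$ and $\dot b_j=\zeta_jb_j$. The initial state is assumed regular.

\subsection{Finite vector modified B-Toda lattice}
Put $\epsilon_k=\delta_k^{-1}$ for $1\le k\le n$, and $\epsilon_{n+1}=0$.

\begin{theorem}\label{th:mtoda}
For all real $t$, the state of $(D,\beta,e^{tL}a)$ satisfies
\begin{equation}\label{chain}
\dot\xi_k=\frac{\xi_{k-1}}{\nu_{k-1}}-\frac{\xi_{k+1}}{\nu_k},\qquad k=1,\dots,n.
\end{equation}
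At regular times it solves the finite vector modified B-Toda lattice
\begin{equation}\label{mtoda}
\dot\ell_k=2(\epsilon_k^2-\epsilon_{k+1}^2),\qquad \dot s_k=-\frac{\epsilon_k+\epsilon_{k+1}}{\ell_k}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{hess}, $\Omega$ is tridiagonal, with $\Omega_{k+1,k}=-1/\nu_k$. Also $La=e_1/\nu_0$, and $L^Tc=e_n/\nu_n$ because $D^Te_n=a_nc$. Lemma \ref{lem:flow} now gives \eqref{chain}; the last two identities supply the terms with $\xi_0$ and $\xi_{n+1}$. Equations \eqref{mtoda} follow from $\ell_k=a_k^2$, $s_k=\beta_k/a_k$ and \eqref{nu}.
\end{proof}

\begin{remark}
System \eqref{chain} is a vector Volterra-type chain on a light cone. Chains of this kind on the sphere were classified by Adler \cite{Adl}, and we do not claim that the infinite chain is new.
\end{remark}

\subsection{Finite vector B-Toda lattice}
Let $\tau_k=[y_0,\dots,y_{k-1}]$, evaluated along the present flow. At regular times $\tau_k=r_k\cdots r_1$ by Lemma \ref{lem:pf}. Define
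\[
p_k=r_{k+1}r_k^{-1}=\frac{\epsilon_{k+1}\epsilon_k}{\ell_k},\qquad q_k=\dot\tau_k\tau_k^{-1},
\]
with $p_0=p_n=q_0=0$. Terms containing $q_{n+1}$ are multiplied by $p_n$ or $\tilde p_n$ and are read as zero.

\begin{theorem}\label{th:btoda}
For $1\le k\le n$ these functions solve the finite vector B-Toda lattice
\begin{equation}\label{btoda}
\begin{aligned}
\dot p_k&=(q_{k+1}-\tilde q_k)\,p_k-p_k\,(q_k-\tilde q_{k-1}),\\
\dot q_k&=\tilde p_k\,(\tilde q_{k+1}-q_k)+p_k\,(q_k-\tilde q_{k-1}).
\end{aligned}
\end{equation}
The tau functions satisfy, for all real $t$,
\begin{equation}\label{bilinear}
\ddot\tau_k\tilde\tau_k-\dot\tau_k\dot{\tilde\tau}_k=\tau_{k-1}\dot{\tilde\tau}_{k+1}-\tau_{k+1}\dot{\tilde\tau}_{k-1}.
\end{equation}
\end{theorem}

\begin{proof}
We work at regular times; \eqref{bilinear} then extends by continuity. Introduce the scalars
\[
\alpha_k=\epsilon_k^2/\ell_k,\qquad \alpha_k^+=\epsilon_{k+1}^2/\ell_k,\qquad \chi_k=p_k+\tilde p_k,\qquad \mu_k=\alpha_k+\alpha_{k-1}^+ ,
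\]
with $\alpha_0=\alpha_0^+=0$. Note that $p_k\tilde p_k=\alpha_k\alpha_k^+$. From \eqref{mtoda},
\[
\dot\epsilon_k\epsilon_k^{-1}=-\epsilon_k\dot\delta_k=\alpha_k+\tilde p_k-\alpha_{k-1}^+-p_{k-1},\qquad \dot\ell_k/\ell_k=2(\alpha_k-\alpha_k^+).
\]
The logarithmic derivative of $\epsilon_k^2$ is therefore $2\alpha_k+\chi_k-2\alpha_{k-1}^+-\chi_{k-1}$. A telescoping sum gives $\dot\pi_k/\pi_k=-2\alpha_k^+-\chi_k$. Consequently
\begin{align}
w_k:=\dot r_kr_k^{-1}&=\mu_k+\tilde p_k+\tilde p_{k-1},\label{w}\\
\dot\mu_k&=\mu_k(\chi_k-\chi_{k-1})+2p_k\tilde p_k-2p_{k-1}\tilde p_{k-1}.\label{mu}
\end{align}

Differentiating $\tau_k=r_k\tau_{k-1}$ gives $q_k=w_k+r_kq_{k-1}r_k^{-1}$. We also have $r_k\tilde p_{k-1}r_k^{-1}=p_{k-1}$. By induction,
\[
q_k=\kappa_k+\tilde p_k,\qquad w_k=q_k-\tilde q_{k-1},
\]
with scalars $\kappa_k=\kappa_{k-1}+\mu_k+\chi_{k-1}$ and $\kappa_0=0$. Hence $\dot p_k=w_{k+1}p_k-p_kw_k$ is the first equation of \eqref{btoda}.

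We claim that $\dot\kappa_k=p_kw_k+\tilde w_k\tilde p_k$. This is trivial for $k=0$. If it holds for $k-1$, the equation for $\dot p_{k-1}$ and its reverse give
\[
\dot\kappa_{k-1}+\dot\chi_{k-1}=w_kp_{k-1}+\tilde p_{k-1}\tilde w_k .
\]
It remains to check that
\[
\dot\mu_k=p_kw_k+\tilde w_k\tilde p_k-w_kp_{k-1}-\tilde p_{k-1}\tilde w_k .
\]
By \eqref{w}, the right side equals the right side of \eqref{mu} plus
\[
(p_k\tilde p_{k-1}-\tilde p_{k-1}p_k)+(p_{k-1}\tilde p_k-\tilde p_kp_{k-1}).
\]
This vanishes because $\tilde p_j=\chi_j-p_j$ with $\chi_j$ scalar, and the claim follows. Adding $\dot{\tilde p}_k=\tilde p_k\tilde w_{k+1}-\tilde w_k\tilde p_k$ to $\dot\kappa_k$ gives the second equation of \eqref{btoda}.

Finally, $q_k$ commutes with $p_k$, and $q_k-\tilde q_k=\tilde p_k-p_k$. So the left side of \eqref{bilinear} equals
\[
N_k\big(\dot q_k+q_k(q_k-\tilde q_k)\big)=N_k(\tilde p_k\tilde q_{k+1}-p_k\tilde q_{k-1}),
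\]
where $N_k=\tau_k\tilde\tau_k$. This is the right side, since $N_kp_k=\tau_{k+1}\tilde\tau_{k-1}$ and $\dot{\tilde\tau}_j=\tilde\tau_j\tilde q_j$.
\end{proof}

For $d=1$ the algebra is commutative and reversion is trivial. Then \eqref{btoda} becomes
\[
\dot p_k=p_k(q_{k+1}-2q_k+q_{k-1}),\qquad \dot q_k=p_k(q_{k+1}-q_{k-1}).
\]
This is the B-Toda lattice of \cite{CHLZ}, and \eqref{bilinear} is its bilinear form \cite{HIT}. Likewise, \eqref{mtoda} and \eqref{w} give the modified lattice of \cite{CHLZ}.

\subsection{Positive and negative flows}

\begin{theorem}\label{th:flows}
Let $(D,\beta,a)$ be the realization of a configuration, and consider the states of $(D,\beta,e^{t_-D+t_+L}a)$ for $(t_-,t_+)\in\R^2$. On the open dense set where they are regular, the following hold.
\begin{enumerate}
\item As functions of $t_-$, the variables $(x_k,m_k)$ solve the peakon ODEs \eqref{ode}.
\item As functions of $t_+$, the variables $(\ell_k,s_k)$ solve \eqref{mtoda} and $(p_k,q_k)$ solve \eqref{btoda}.
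\item The variables are related by $\ell_k=e^{2x_{k'}}-e^{2x_{k'-1}}$, with $e^{2x_0}=0$, and
\[
s_k=\sum_{j\le k}m_{j'}e^{-x_{j'}},\qquad r_k=e^{x_{k'}}m_{k'}^{-1}\prod_{j<k}\frac1{m_{j'}^2\big(1-e^{2(x_{j'-1}-x_{j'})}\big)} .
\]
\end{enumerate}
In particular the two flows commute.
\end{theorem}

\begin{proof}
The $a_k$ are analytic in $(t_-,t_+)$ and nonzero at the origin, so the set is open and dense. The first two items are Theorems \ref{th:lin}, \ref{th:mtoda} and \ref{th:btoda}. The third restates the definitions of $\ell_k$, $s_k$ and $r_k$.
\end{proof}

\section{Global behaviour}\label{sec:global}

We return to the peakon flow $a(t)=e^{tD}a$.

\subsection{Collisions}

\begin{theorem}\label{th:weak}
For any initial configuration, the function $u$ given by \eqref{ansatz} and \eqref{sol} extends to a weak solution of \eqref{VN} on the whole $(x,t)$-plane. At every regular time, $\int(u^2+u_x^2)\,dx=2\operatorname{tr}D$.
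\end{theorem}

\begin{proof}
The function $v$ in \eqref{uv} is
\[
v(h)=\sum_ka_k\beta_k\,\min\Big(1,\max\Big(0,\frac{h-h_{k+1}}{\ell_k}\Big)\Big).
\]
Each term is $a_k\beta_k$ times a factor in $[0,1]$. It extends continuously by $0$ to the times at which $a_k=0$, so $u$ is continuous on the plane.

Fix an auxiliary norm on $E$. At regular times,
\[
\int|v'|^2\,dh=\sum_k|\beta_k|^2,\qquad \int|(v'\cdot v')\,v'|\,dh=\sum_k|c_k|\,|\beta_k| .
\]
Both sums are locally bounded in $t$, and $u_x=-u+2e^xv'(e^{2x})$. So $|u_x|^2$ and every nonlinear expression in \eqref{weak} are bounded in $L^1_{\rm loc}(dx)$, locally uniformly in $t$.

Equation \eqref{weak} holds between the singular times. Test it outside an $\varepsilon$-neighbourhood of a singular time and let $\varepsilon\to0$. The integrals converge by the bounds above. The two boundary terms come from $(1-\partial_x^2)u_t$, and they cancel in the limit because $u$ is continuous.

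Finally, $\int(u^2+u_x^2)\,dx=2\sum\delta_k\cdot v_k=2\sum\beta_k^2=2\operatorname{tr}D$.
\end{proof}

\begin{theorem}\label{th:euclid}
Let $E$ be Euclidean, and start from any configuration.
\begin{enumerate}
\item At most two peaks meet at any point.
\item Suppose that $x_{k'-1}$ and $x_{k'}$ meet at time $t_0$, at a point where $u=u_*\ne0$. Then their distance vanishes to order exactly four, and
\[
\lim_{t\to t_0}(t-t_0)\,m_{k'}=u_*^{-1}=-\lim_{t\to t_0}(t-t_0)\,m_{k'-1}.
\]
\item If $d\ge2$, then for Lebesgue almost every initial configuration no collision occurs at any real time.
\end{enumerate}
\end{theorem}

\begin{proof}
If $a_k=0$, then $\beta_k^2=0$ and so $\beta_k=0$. Thus $\nu_{k-1}=a_{k-1}c_k$ and $\nu_k=a_{k+1}c_k$. Hence $c_k$, $a_{k-1}$ and $a_{k+1}$ are nonzero, which proves (1).

At $t_0$, \eqref{poly} gives $\dot\beta_k=c_kv_{k+1}$, and $v_{k+1}=e^{x_{k'}}u_*\neq0$. So $\ell_k=(\beta_k^2/c_k)^2$ has a zero of order four. Also $s_k=c_k\beta_k^{-1}$, so $(t-t_0)s_k\to v_{k+1}^{-1}$. The neighbours $s_{k\pm1}$ stay bounded, and (2) follows.

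The states form a manifold of dimension $n(d+1)$, on which \eqref{poly} is a complete smooth flow. The set $\{a_k=0\}=\{\xi_k=(0,0,c_k)\}$ is a submanifold of codimension $d$. The union of the orbits through it is a smooth image of a manifold of dimension $n(d+1)-d+1$. For $d\ge2$ this image has measure zero. Since $(x_k,m_k)$ are local coordinates on the regular states, (3) follows.
\end{proof}

\subsection{Scattering}
Let $E$ have any signature. Consider spectral data satisfying \eqref{pick}, with $0<\zeta_1<\dots<\zeta_n$. Put $b_j^{(1)}=b_j(0)$ and define recursively
\begin{equation}\label{schur}
\hat b_k=b_k^{(k)},\qquad b_j^{(k+1)}=\frac{2\zeta_j}{\zeta_j+\zeta_k}\,\frac{\hat b_k\cdot b_j^{(k)}}{\hat b_k^2}\,\hat b_k-b_j^{(k)},\quad j>k .
\end{equation}
This is the Schur algorithm for the matrix \eqref{pick}.

\begin{lemma}\label{lem:scat}
All the squares $(b_j^{(k)})^2$ are positive. The state is regular for large $t$, and as $t\to+\infty$,
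\[
m_{k'}\to\frac{\hat b_k}{\sqrt{\zeta_k\hat b_k^2}},\qquad x_{k'}=\frac t{\zeta_k}+\frac12\log\frac{\hat b_k^2}{\zeta_k}+\sum_{j<k}\log\Big(\frac{\zeta_k}{\zeta_j}-1\Big)+o(1).
\]
\end{lemma}

\begin{proof}
Work at $t=0$. For $j\ge k$, let $z_j^{(k)}\neq0$ be $(-1)^{k-1}$ times the component of $z_j$ orthogonal to $z_1,\dots,z_{k-1}$. The span of the latter vectors is $D$-invariant, so $Dz_j^{(k)}\equiv z_j^{(k)}/\zeta_j$ modulo this span. Therefore \eqref{gram} holds for the vectors $z_j^{(k)}$ and their images under $\beta$. One Gram--Schmidt step is then exactly \eqref{schur}, so $b_j^{(k)}=\beta z_j^{(k)}$. In particular $(b_j^{(k)})^2=|z_j^{(k)}|^2/\zeta_j>0$.

Since $\langle z_k^{(k)},Dz_p\rangle=0$ for $p<k$, formula \eqref{wick} gives
\[
[z_1,\dots,z_k]=[z_k^{(k)},z_1,\dots,z_{k-1}]=\hat b_k\,[z_1,\dots,z_{k-1}]=\hat b_k\cdots\hat b_1 .
\]
For large $t$ the set $I=\{1,\dots,k\}$ dominates in \eqref{sum}. With $\sigma_k=\sum_{j\le k}1/\zeta_j$ we get
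\[
U_k=\Delta_Ie^{\sigma_kt}\big(\hat b_k\cdots\hat b_1+o(1)\big).
\]
The same holds for $T_k$ and $V_k$, with the extra factors $\zeta_I^{-1}$ and $\zeta_I$. So $N_k>0$ for large $t$, and the state is regular by Lemma \ref{lem:pf}. Since $\sigma_{k-1}+\sigma_{k+1}<2\sigma_k$ for $k<n$, we have $W_k\sim\zeta_IN_k$ and $Z_k\sim N_k/\zeta_I$. Insert these relations in \eqref{sol}.
\end{proof}

For example, let $E$ be Euclidean and let $\theta$ be the angle between $b_1$ and $b_2$. Then
\[
\hat b_2^2=b_2(0)^2\Big(1-\frac{4\zeta_1\zeta_2}{(\zeta_1+\zeta_2)^2}\cos^2\theta\Big).
\]
The asymptotic position thus depends on the relative polarization, and $\hat b_2$ is in general not parallel to $b_2$.

\subsection{The range of the spectral map}
Let $E$ have signature $(1,d-1)$, and let $\cC$ be one of the two components of $\{x^2>0\}$. This is an open convex cone whose closure contains no line. For $x\in\cC$ and $y^2>0$, we have $y\in\cC$ if and only if $x\cdot y>0$.

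Let $\cP$ be the set of \emph{pure peakons}, that is, of configurations with all $m_k\in\cC$. For $d=2$ and $(u,v)^2=uv$, the cone $\cC$ is the positive quadrant, and $\cP$ is the sector studied in \cite{CS}. For $d\le2$ the next lemma is contained in \cite{CS,HLS}.

\begin{lemma}\label{lem:pure}
If a state of the peakon flow is regular and lies in $\cP$ at one time, then the same is true at all times.
\end{lemma}

\begin{proof}
While the state is regular, $\delta_k^2\ne0$ by \eqref{nu}, so $m_k$ cannot leave $\cC$. Then $s_k$ and $v_k$ lie in $\cC$, and
\[
\dot\ell_k=2\ell_k\,s_k\cdot(v_k+v_{k+1})>0 .
\]
So no singular time is reached in the future. The reflection $(x,t)\mapsto(-x,-t)$ preserves \eqref{ode} and $\cP$. Hence the solution of \eqref{ode} also exists in $\cP$ for all earlier times. By uniqueness it agrees with the flow of states, so no $\ell_k$ can reach $0$ in the past either.
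\end{proof}

\begin{theorem}\label{th:range}
For every $n$ and $d$, the spectral map is a bijection from $\cP$ onto the set $\mathcal S$ of data satisfying
\[
0<\zeta_1<\dots<\zeta_n,\qquad b_j\in\cC,\qquad \det\Big(\frac{b_i\cdot b_j}{\zeta_i+\zeta_j}\Big)_{i,j=1}^k>0\quad(k=1,\dots,n).
\]
Its inverse is given by \eqref{sol} and \eqref{sum}.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:spec} and Sylvester's criterion, data in $\mathcal S$ define a realization, unique up to isometry. From \eqref{schur},
\[
\hat b_k\cdot b_j^{(k+1)}=\frac{\zeta_j-\zeta_k}{\zeta_j+\zeta_k}\;\hat b_k\cdot b_j^{(k)} .
\]
All the vectors involved have positive square, so induction on $k$ shows that they lie in $\cC$. By Lemma \ref{lem:scat} the configuration lies in $\cP$ for large $t$. By Lemma \ref{lem:pure} it lies in $\cP$ at $t=0$. Thus the spectral map is a bijection from a subset $\cP_0\subset\cP$ onto $\mathcal S$.

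It remains to prove that $\cP_0=\cP$. The set $\cP$ is connected. The subset $\cP_0$ is nonempty, as the choice $b_1=\dots=b_n\in\cC$ shows. It is open, because simple real eigenvalues and their spectral projections vary continuously, and \eqref{pick} holds for every realization with such a spectrum.

To see that $\cP_0$ is closed in $\cP$, take a sequence in $\cP_0$ converging to a point of $\cP$. The realizations \eqref{D} converge. Along a subsequence each $\zeta_j$ converges to an eigenvalue of the invertible limit $L$, so the limit is positive. The sum $\sum b_j=\beta y_0$ is bounded and its terms lie in $\cC$, so each $b_j$ is bounded. By \eqref{gram}, $|z_j|^2=\zeta_jb_j^2$ is bounded as well. Along a further subsequence we obtain, in the limit,
\[
y_0=\sum_{j=1}^n z_j,\qquad Lz_j=\zeta_jz_j .
\]
The vector $y_0$ is cyclic for $L$. Hence the $\zeta_j$ are distinct and all $z_j$ are nonzero. Then $b_j^2>0$, so $b_j$, which lies in the closure of $\cC$, lies in $\cC$. The inequalities follow from Corollary \ref{cor:spec}, and the limit belongs to $\cP_0$.
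\end{proof}

For $d=1$ the inequalities hold automatically, and we recover the bijection of \cite{HLS}. For $d\ge2$ they are a real restriction. Already for $n=2$ they say that
\[
(\zeta_1+\zeta_2)^2\,b_1^2b_2^2>4\zeta_1\zeta_2\,(b_1\cdot b_2)^2 .
\]
In view of Remark \ref{rem:weyl}, the case $d=2$ gives a description by determinant inequalities of the kind conjectured in \cite{CS}.

\section{Conclusion and discussions}\label{sec:con}

The Pfaffian description of Novikov peakons and their link with the B-Toda lattice extend to any number of components once the Pfaffians take values in a Clifford algebra. Behind both results is a single linear flow, $a\mapsto e^{tD}a$ or $a\mapsto e^{tD^{-1}}a$. It also regularizes the collisions and yields the range of the spectral map.

Some questions remain open. In indefinite signature we have excluded null amplitudes, for which $D$ is singular and the vectors $y_i$ are undefined. We have not proved that the continuation in Theorem \ref{th:weak} is unique in a class of conservative solutions. Nor have we treated the one-parameter deformation introduced in \cite{CHLZ}. It would also be interesting to compare \eqref{btoda} with the lattice of \cite{GLY}, and to find a vector version of the partial-skew-orthogonal polynomials of \cite{CHHL}.

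\appendix
\section{On the Clifford-valued Pfaffian}\label{app}

We identify $Cl(E)$ with the exterior algebra of $E$ as a vector space. For a vector $x$, the Clifford product is then $xX=x\wedge X+\iota_xX$, where
\[
\iota_x(x_1\wedge\dots\wedge x_r)=\sum_p(-1)^{p-1}(x\cdot x_p)\,x_1\wedge\dots\wedge\widehat{x_p}\wedge\dots\wedge x_r .
\]

\begin{define}
For $g_1,\dots,g_k\in\cK$, put
\[
[g_1,\dots,g_k]=\sum_{0\le 2r\le k}\ \sum_{\sigma\in S_k}\frac{\operatorname{sgn}\sigma}{2^rr!\,(k-2r)!}\prod_{i=1}^r\big(g_{\sigma(2i-1)},g_{\sigma(2i)}\big)\ \beta g_{\sigma(2r+1)}\wedge\dots\wedge\beta g_{\sigma(k)} .
\]
\end{define}

This expression is multilinear and alternating. It contains one signed term for each partial matching of $\{1,\dots,k\}$. Matched pairs contribute entries $(g_i,g_j)$, and unmatched indices contribute vectors $\beta g_i$.

Let $\gamma_1,\dots,\gamma_d$ be an orthogonal basis of $E$. Introduce labels $d_i$ such that $(d_i,g)$ is the $i$-th coordinate of $\beta g$ and $(d_i,d_j)=0$. Expanding along these labels shows that
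\[
[g_1,\dots,g_k]=\sum_{\substack{i_1<\dots<i_r\\ r\equiv k\ (\mathrm{mod}\ 2)}}(d_{i_r},\dots,d_{i_1},g_1,\dots,g_k)\,\gamma_{i_1}\cdots\gamma_{i_r},
\]
where round brackets denote ordinary Pfaffians. For $d=1$ a single term survives, bordered if $k$ is odd. These are the two families of Pfaffians in \cite{CHLZ}.

\begin{proof}[Proof of \eqref{wick}]
Write $X=[g_1,\dots,g_k]$, and let $X_p$ be the Pfaffian with $g_p$ omitted. In $[g,g_1,\dots,g_k]$ the first argument is either unmatched or matched with some $g_p$. Hence
\[
[g,g_1,\dots,g_k]=\beta g\wedge X+\sum_p(-1)^{p-1}(g,g_p)X_p .
\]
The operator $\iota_{\beta g}$ removes one unmatched vector $\beta g_p$ from a term of $X$. Moving the index $p$ to the front of the permutation gives
\[
\iota_{\beta g}X=\sum_p(-1)^{p-1}(\beta g\cdot\beta g_p)X_p .
\]
Now use $(\beta g)X=\beta g\wedge X+\iota_{\beta g}X$. By \eqref{node}, $\beta g\cdot\beta g_p-(g,g_p)=\langle g,Dg_p\rangle$, and \eqref{wick} follows.
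\end{proof}

\end{document}
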